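# Fair cake-cutting among families by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal-Halevi and Nitzan proved that a cake can be divided among $k$ families with $n$ members in total, using $O(n\log k)$ cuts, so that every member considers their family's share fair. Their proofs rest on Alon's necklace-splitting theorem and the Stromquist–Woodall theorem. We give a short proof, directly from the ordinary Borsuk–Ulam theorem, that $2n-1$ cuts suffice for any number of families and any entitlements. This is within one cut of optimal. The same lemma gives their sharper bounds for two and three families.

## 1. The theorem and previous work

The cake is $[0,1)$. There are $n$ agents, partitioned into $k\ge2$ nonempty families. Agent $i$ belongs to family $f(i)$ and has a nonatomic Borel probability measure $V_i$ on the cake. Family $j$ has an entitlement $t_j>0$, with $\sum_j t_j=1$.

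An *allocation* is a right-continuous step function $X:[0,1)\to\{1,\dots,k\}$ with finitely many jumps, called *cuts*. The number of connected pieces is the number of cuts plus one. Put
$$v_i(X)=V_i\big(\{x:X(x)=f(i)\}\big).$$
We call $X$ *fair* ("unanimously proportional" in [SN]) if $v_i(X)\ge t_{f(i)}$ for every $i$.

The main result of [SN], stated there as Theorems 2–5, is the following.

**Theorem SN.**

- **(A)** With equal entitlements, there is a fair allocation with at most $(k-1)(n-1)$ cuts.
- **(B)** With equal entitlements and $n\ge3$, there is one with at most $\lceil\log_2k\rceil(2n-4)$ cuts.
- **(C)** With arbitrary entitlements, there is one with at most $\lceil\log_2k\rceil(2n-2)$ cuts.
- **(D)** With equal entitlements and $n\equiv1 \pmod{k-1}$, some instances need $n-1$ cuts.

The condition $n\ge3$ in (B) is omitted in [SN]. It is necessary, since two agents need a cut.

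**Known proofs.** In [SN], parts (A) and (D) are deduced from Alon's results on necklace splitting [A]. Alon's existence proof uses a $\mathbb Z_p$-analogue of the Borsuk–Ulam theorem for each prime $p$, followed by induction on prime factors. Parts (B) and (C) apply the Stromquist–Woodall theorem [SW] recursively along a binary tree of families. I know of no simpler proof and no better general upper bounds for families.

**Known bounds for individuals.** For one-member families with arbitrary entitlements, Segal-Halevi [S] showed that $2n-2$ cuts can be necessary, and conjectured that they suffice. Crew, Narayanan and Spirkl [CNS] proved that $3n-4$ suffice. These are still the bounds reported in the recent paper [KRS].

### What is new

**Theorem 1.** For any families and entitlements, there is an allocation with at most $2n-1$ cuts such that $v_i=t_{f(i)}$ for every agent $i$.

This removes the dependence on $k$ from (A)–(C). For individuals, it replaces $3n-4$ by $2n-1$, one more than the conjectured value.

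There are three situations in which Theorem SN promises fewer than $2n-1$ cuts. We obtain these from the same lemma.

**Theorem 2.** There is a fair allocation with at most

- **(a)** $n-1$ cuts, for two families with equal entitlements;
- **(b)** $2n-2$ cuts, for three families with equal entitlements;
- **(c)** $2n-2$ cuts, for two families with arbitrary entitlements.

The only external result used in this paper is the following.

**Borsuk–Ulam theorem.** For every continuous map $g:S^m\to\mathbb R^m$ there is a $z$ with $g(z)=g(-z)$.

In particular, we use neither $\mathbb Z_p$-topology for odd $p$ nor a recursion over the families.

**Credit.** The sphere parametrization below comes from the standard proof of the Hobby–Rice theorem [HR, AW]. The idea of halving, keeping the half with fewer pieces, and passing to a dyadic limit is due to Stromquist and Woodall [SW], and the proof of Theorem 2(c) is essentially theirs. Letting the last agent choose is taken from [SN]. The new ideas are to halve *many copies of the cake at once*, and the minimality argument in Theorem 2(b).

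## 2. Proof of Theorem 1

Regard $[0,N)$ as $N$ copies of the cake laid end to end, and extend each $V_i$ periodically. An *$N$-allocation* is a right-continuous step function $X:[0,N)\to\{1,\dots,k\}$ with finitely many jumps. Define $v_i(X)$ by the same formula as before. Let $c(X)$ be the number of jumps at **non-integer** points, so that changing owner between two copies costs nothing.

**Lemma.** Let $X,Y$ be $N$-allocations and let $1\le m\le n$. By exchanging the values of $X$ and $Y$ on finitely many intervals, one can obtain $N$-allocations $Z,Z'$ such that

1. $v_i(Z)+v_i(Z')=v_i(X)+v_i(Y)$ for all $i$;
2. $v_i(Z)=v_i(Z')$ for all $i\le m$;
3. $c(Z)+c(Z')\le c(X)+c(Y)+2m$.

*Proof.* For $z=(z_0,\dots,z_m)\in S^m$, divide $[0,N)$ into consecutive half-open intervals $I_0,\dots,I_m$ of lengths $Nz_0^2,\dots,Nz_m^2$. On $I_r$, let $Z_z$ equal $X$ if $z_r>0$ and $Y$ if $z_r<0$.

Each $v_i(Z_z)$ is continuous in $z$, because $V_i$ has no atoms and $I_r$ shrinks to nothing as $z_r\to0$. By the Borsuk–Ulam theorem, there is a $z$ for which $Z=Z_z$ and $Z'=Z_{-z}$ satisfy (2).

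On each $I_r$, the functions $Z,Z'$ are $X,Y$ in some order. This gives (1). It also shows that the total number of jumps can change only at the at most $m$ division points. Each of these adds at most two jumps, which gives (3). ∎

*Proof of Theorem 1.* We can *fold* a $2N$-allocation $W$ into an $N$-allocation. Apply the Lemma with $m=n$ to its halves $X(x)=W(x)$ and $Y(x)=W(x+N)$, and keep whichever output has fewer cuts, say $Z$. Then
$$v_i(Z)=\tfrac12v_i(W)\quad\text{for all }i,\qquad\qquad c(Z)\le\tfrac12c(W)+n. \tag{$*$}$$
So folding halves every value and preserves the inequality $c<2n$.

Suppose first that the entitlements are dyadic, $t_j=a_j/2^D$ with integers $a_j$. Take $2^D$ copies of the cake and give $a_j$ whole copies to family $j$. This $2^D$-allocation has $c=0$ and $v_i=a_{f(i)}$. Fold it $D$ times. The result is an allocation of one cake with $v_i=t_{f(i)}$ and fewer than $2n$ cuts.

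For general entitlements, take a limit. An allocation with at most $L$ cuts is described by points $0\le x_1\le\dots\le x_L\le1$ and one of finitely many sequences of owners. For a fixed sequence, $(v_1,\dots,v_n)$ is continuous in the points. Hence the value vectors attainable with at most $L$ cuts form a compact set. Since dyadic entitlement vectors are dense, the theorem follows. ∎

## 3. Proof of Theorem 2

Throughout this section the Lemma is used with $N=1$.

**(a)** Apply the Lemma to $X\equiv1$ and $Y\equiv2$ with $m=n-1$. The outputs $Z,Z'$ have the same cuts, so each has at most $n-1$. Both give value $1/2$ to every agent $i<n$. By (1), one of them gives agent $n$ at least $1/2$. ∎

**(b)** Call an allocation *good* if $v_i=1/3$ for all $i<n$. Good allocations exist by Theorem 1. Let $W$ be one with the fewest cuts.

There are allocations $X,Y$ with
$$\{W(x),X(x),Y(x)\}=\{1,2,3\}\ \text{ for all }x,\qquad c(X)+c(Y)=c(W).$$
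To construct them, start with the two values other than $W(0)$ and move from left to right. Whenever $W$ jumps from $a$ to $b$, let the one of $X,Y$ that equals $b$ jump to $a$.

Apply the Lemma to $X,Y$ with $m=n-1$. By (1),
$$v_i(W)+v_i(Z)+v_i(Z')=1\quad\text{for every }i.$$
Together with (2), this shows that $Z$ and $Z'$ are good, so each has at least $c(W)$ cuts. But by (3),
$$c(Z)+c(Z')\le c(W)+2n-2.$$
Hence each of $Z,Z'$ has at most $2n-2$ cuts, and by minimality so does $W$. One of these three good allocations gives agent $n$ at least $1/3$, and that one is fair. ∎

**(c)** Glue the cake into a circle. With two families, the number of cuts on the circle is even. By the limit argument above, it therefore suffices to attain $v_i=t_{f(i)}$ with fewer than $2n$ cuts on the circle, for every positive dyadic $t$. We use induction on the denominator.

For $t=(\frac12,\frac12)$, apply the Lemma to $X\equiv1$ and $Y\equiv2$ with $m=n$. This gives at most $n$ cuts on the interval, and at most $n+1<2n$ on the circle.

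Otherwise some $t_j>\frac12$. Let $e_j$ be the $j$th unit vector. Then $2t-e_j$ is a positive entitlement vector with smaller denominator, so induction gives an allocation $X$ for it. Open the circle at an interior point of family $j$'s share, and apply the Lemma to $X$ and $Y\equiv j$ with $m=n$. Both outputs have $v_i=t_{f(i)}$, and one has at most $\frac12c(X)+n<2n$ cuts. It equals $j$ near both ends, so closing the circle adds no cut. ∎

## 4. Proof of Theorem SN

Recall that $n\ge k\ge2$.

**(A) and (B).**

- For $k=2$, use Theorem 2(a). We have $n-1\le2n-4$ when $n\ge3$.
- For $k=3$, use Theorem 2(b). We have $2n-2\le2(2n-4)$.
- For $k\ge4$, use Theorem 1. We have $2n-1\le\min\{3(n-1),\,2(2n-4)\}$.

**(C).** For $k=2$, use Theorem 2(c). For $k\ge3$, use Theorem 1 and $2n-1\le2(2n-2)$.

**(D).** We use the interleaving example of [SN, §5.2], which works for all $n\ge k$. Divide the cake into $n$ equal intervals. Let agent $i$ be uniform on the $i$th interval, with $f(i)\equiv i\pmod k$. In a fair allocation, the $i$th interval contains a point owned by family $f(i)$. Consecutive such points have different owners, so there are at least $n-1$ cuts. ∎

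## 5. Sharpness and a further consequence

Nothing in this section is needed for Theorem SN.

**Theorem 1 is within one cut of optimal for all $n\ge k\ge2$.** We adapt the example of [S]. Divide the cake into $2n-1$ equal cells. Family 1 has a single member, with Lebesgue measure, and has entitlement $t_1>1-\frac1{2n-1}$. Each of the other $n-1$ agents is uniform on a different even-numbered cell. In a fair allocation, family 1's share meets every odd cell and does not contain any even cell entirely. This forces $2n-2$ cuts.

**The coefficient 2 cannot be lowered even for equal entitlements.** We combine a configuration of Goldberg and Li [GL] with the averaging agent of [SN]. Fix $q\ge1$, put $M=q(k-1)$, and divide the cake into $2M$ equal cells. Split the even cells into $q$ groups of $k-1$.

Family 1 has one member uniform on each odd cell and one member uniform on each group, so it has $qk$ members. Every other family has a single member, whose measure $\mu$ is the average of these $qk$ measures. Thus $n=qk+k-1$.

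Let $S$ be family 1's share in a fair allocation. Fairness to the other families gives $\mu(S)\le1/k$. Every member of family 1 values $S$ at least $1/k$, and hence exactly $1/k$. So $S$ meets every odd cell. It cannot contain an entire even cell, because that cell is worth $1/(k-1)$ to some member. The number of cuts is therefore at least
$$2M-1=2\left(1-\tfrac1k\right)(n-k+1)-1.$$
For $k=q=3$, eleven agents need twelve pieces. This gives a negative answer to the question in [SN, §5.4] of whether $n$ pieces always suffice.

**Powers of two.** Let $k=2^r$, with equal entitlements. Pair the families, and apply Theorem 2(a) to each pair on its own copy of the cake. This gives a $(k/2)$-allocation with all $v_i\ge\frac12$ and $c\le n-k/2$. By $(*)$, a fold leaves $2n-c$ at least half as large as before. After $r-1$ folds we have a fair allocation with at most
$$2\left(1-\tfrac1k\right)n-1$$
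cuts. By the preceding example, the coefficient of $n$ is optimal. For $n>k$, the integer part of this bound is at most the bound $r(n-k/2)$ noted in [SN, §4.4]. For $n=k$, the classical moving knife already uses only $k-1$ cuts.

**Scope.** We have not treated the envy-free variant of (A), or the results of [SN] on other fairness notions and on Pareto efficiency. Whether $2n-2$ cuts always suffice is not settled here.
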